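\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\orb}{\mathcal{O}_{\omega_0}}
\newcommand{\Dvol}{\mathcal{D}_{\mathrm{vol}}(\Omega)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}

\title[Energy-minimizing Euler flows]
{A short proof of the regularity of energy-minimizing Euler flows in convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a nonnegative H\"older continuous vorticity in a convex planar domain, Wu
studied the steady Euler flow of least energy in the closure of its coadjoint
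orbit. Wu's theorem gives the regularity of this flow, describes its stagnation
set, and decides when it is a uniform limit of the orbit. The original proof rests
on the convexity of the streamlines. We give a short proof which does not use this
property. It starts from the fact that the positive part of each directional
derivative of the stream function is subharmonic. Two integrations by parts then
give the H\"older estimate, and a winding number argument locates the stagnation
points.
\end{abstract}

\maketitle

\section{Introduction}

In a bounded simply connected domain $\Omega\subset\R^2$, the vorticity of an ideal
incompressible fluid obeys the Euler equations
\begin{equation}\label{euler}
  \partial_t\omega+u\cdot\nabla\omega=0,\qquad
  u=\nabla^\perp\psi,\qquad \psi=\Delta^{-1}\omega,
\end{equation}
where the stream function $\psi$ vanishes on $\partial\Omega$. The vorticity is
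carried by the flow, so a smooth solution with initial value $\omega_0$ never leaves
the coadjoint orbit
\[
  \orb:=\{\omega_0\circ\eta^{-1}:\eta\in\Dvol\}.
\]
Here $\Dvol$ consists of the area-preserving diffeomorphisms of $\Omega$. By an
observation that goes back to Kelvin, the critical points on $\orb$ of the kinetic
energy
\[
  E(\omega):=\frac12\int_\Omega|\nabla\Delta^{-1}\omega|^2\,dx
\]
are steady solutions of \eqref{euler}. The infimum of $E$ on the orbit need not be
attained. For a vorticity of one sign it is attained in the closure.

\begin{theorem}[Burton \cite{Bu89}, Burton and McLeod \cite{BM}]\label{burton}
Let $\partial\Omega\in C^{1,1}$ and $0\le\omega_0\in L^\infty(\Omega)$. Then $E$ has
exactly one minimizer $\omega$ in the $L^2$-closure of $\orb$, and
$\omega=f(\Delta^{-1}\omega)$ almost everywhere for some nondecreasing function $f$.
\end{theorem}

This closure is the class of rearrangements of $\omega_0$, and it is the same in
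every $L^q$ with $1\le q<\infty$. The minimizer is dynamically stable \cite{Bu05}.
In this paper we give a new proof of the main theorem of Wu \cite[Theorem 1.2]{Wu},
which describes $\omega$ when $\Omega$ is convex. It involves the following condition:
\begin{equation}\label{T}\tag{T}
\begin{gathered}
 \omega_0\text{ is constant on }\partial\Omega,\text{ and}\\
 \{\omega_0<s\}\text{ is simply connected for every }s\in(\inf\omega_0,\sup\omega_0).
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a bounded convex domain with $C^{1,1}$ boundary, and let
$0\le\omega_0\in C^\alpha(\bar\Omega)$ with $\alpha\in(0,1]$. Let $\omega$ be the
minimizer in Theorem \ref{burton}, and $\psi=\Delta^{-1}\omega$.
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item If $\inf\omega_0>0$, then $\omega\in C^{\alpha/4}(\bar\Omega)$. The stagnation
set equals $\{\psi=\min\psi\}$, and it is a point or a line segment.
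\item If \eqref{T} holds, then $\omega$ lies in the $L^\infty$-closure of $\orb$, and
it is the only minimizer of $E$ there.
\item If \eqref{T} fails, then $E$ has no minimizer in the $L^\infty$-closure of $\orb$.
\item Let $\omega_0\in C^k(\Omega)$ with $1\le k\le\infty$. If $\omega_0$ is constant on
$\partial\Omega$ and has a single critical point, then
$\omega\in C^k(\Omega\setminus\{\psi=\min\psi\})$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Wu} the boundary is of class $C^{2,\alpha/4}$, and part (4) assumes
$\inf\omega_0>0$. We need neither assumption.
\end{remark}

\begin{remark}\label{rmk_smooth}
Part (4) of Wu's theorem is the case $k=\infty$. The smoothness of $\omega_0$ is left
implicit there. It is a hypothesis of the result of Nadirashvili \cite{Na} from which
that part is deduced, and the conclusion is false without it; see Appendix \ref{app}.
\end{remark}

Nadirashvili \cite{Na} considered smooth data of one sign with a single critical
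point, and obtained the smoothness of the minimizer away from its stagnation point.
For H\"older data, Wu first shows that the level curves of $\psi$ are convex. This is
done by approximating both $f$ and $\Omega$ and quoting a convexity theorem for smooth
data, for which \cite{CC,Fi} are cited. The H\"older estimate is then derived from a
bound for the inradius of a convex ring and a blow-up argument. Convexity is used
again to rule out degenerate critical points and to identify the set
$\{\psi=\min\psi\}$. Convexity of level curves is a delicate property; for instance,
it can fail for stable solutions when $f$ has the opposite monotonicity \cite{Zh}.
In \cite{Wu} it is also stated as a separate result (Theorem 1.3 there), which we
neither use nor reprove.

Our key tool is an elementary consequence of the monotonicity of $f$:
\begin{equation}\label{key}
  (\partial_e\psi)^+\text{ is subharmonic for every direction }e.
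\end{equation}
It requires no regularity of $f$, and we use it twice. Testing \eqref{key} against a
bounded function gives $|\{s<\psi<t\}|\le C\sqrt{t-s}$, and with it the H\"older
estimate. The maximum principle for \eqref{key} shows that each set
$\{\partial_e\psi>0\}$ is connected. Letting $e$ vary, we deduce that no loop of
regular points can separate two critical points. This determines the stagnation set
and the topology of the level sets. Apart from Theorem \ref{burton}, which defines
$\omega$, we quote only linear elliptic theory and textbook results such as Sard's
theorem, the Riemann mapping theorem and the disc theorem.

Several ideas come from earlier work. From \cite{Wu} we keep the splitting of the
exponent $\alpha/4$ into $\alpha/2$ and $1/2$, the inequality \eqref{lower}, and the
plan of matching $\omega_0$ to $\omega$ level by level. Lemma \ref{hessian} is a variant
of the weighted Hessian estimates of Damascelli and Sciunzi \cite{DS}. The idea of
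following the nodal sets of $\partial_e\psi$ as $e$ rotates is that of Cabr\'e and
Chanillo \cite{CC}; see also \cite{DGM}. Those works need a regular nonlinearity in
order to describe the nodal sets locally. We replace that description by the
classical test for separation in the plane through continuous logarithms. The
bootstrap for (4) follows \cite{Na}, and Lemma \ref{moser} is Moser's argument
\cite{Mo}. All of these steps are proved below.

Section \ref{sec_prelim} collects the basic properties of $f$ and proves \eqref{key}.
Section \ref{sec_holder} contains the H\"older estimate, and Section \ref{sec_level}
the winding number argument. Parts (1) and (4) are completed in Section
\ref{sec_critical}, and parts (2) and (3) in Section \ref{sec_closure}. Appendix
\ref{app} gives the example for Remark \ref{rmk_smooth}.

\medskip
\noindent\textbf{Notation.} We write $|A|$ for the area of a set $A$, $n$ for the outer
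unit normal of $\partial\Omega$, and $e_1,e_2$ for the standard basis. Also
$v^+=\max\{v,0\}$, $\partial_e=e\cdot\nabla$ and
$|D^2\psi|^2=\sum_{i,j}(\partial_{ij}\psi)^2$. Simply connected sets are connected by
definition. A \emph{loop} is a continuous closed path, and a \emph{smooth disc} is the
image of the closed unit disc under a smooth embedding.

\section{Preliminaries on the stream function}\label{sec_prelim}

In this section we prove \eqref{key} and record what the distribution of $\omega_0$
says about $f$. We work under the hypotheses of Theorem \ref{main} and exclude the
trivial case $\omega_0\equiv0$.

As an $L^2$-limit of elements of $\orb$, the function $\omega$ has the same
distribution as $\omega_0$. In particular it is bounded and nonnegative. Hence
$\psi\in W^{2,p}(\Omega)$ for all $p<\infty$, and $\psi\in C^1(\bar\Omega)$; see
\cite[Theorem 9.15]{GT}. The strong maximum principle and Hopf's lemma give
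\begin{equation}\label{hopf}
  \psi<0\ \text{ in }\Omega,\qquad
  \nabla\psi=|\nabla\psi|\,n\ne0\ \text{ on }\partial\Omega .
\end{equation}
We set
\[
  m:=\min\psi,\qquad Z:=\{x\in\bar\Omega:\nabla\psi(x)=0\}.
\]
Thus $Z$ is the stagnation set, and it is a compact subset of $\Omega$. After a
truncation, $f$ maps $[m,0]$ into $[\min\omega_0,\max\omega_0]$. We identify $\omega$
with $f(\psi)$.

\begin{lemma}\label{profile}
There is $c>0$ such that
\begin{equation}\label{lower}
  c\,\big(f(t)-f(s)\big)^{2/\alpha}\le|\{s<\psi<t\}|\qquad\text{for }m\le s<t\le0 .
\end{equation}
Moreover $f$ is continuous, $f(m)=\min\omega_0$, $f(0)=\max\omega_0$, and $f>0$ on
$(m,0]$.
\end{lemma}

\begin{proof}
Suppose $f(s)<f(t)$, and choose $x\in\bar\Omega$ with $2\omega_0(x)=f(s)+f(t)$. Let $K$
be the H\"older seminorm of $\omega_0$, and put
\[
  r=\Big(\frac{f(t)-f(s)}{2K}\Big)^{1/\alpha}\le d:=\diam\Omega .
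\]
Then $f(s)<\omega_0<f(t)$ on $\Omega\cap B_r(x)$. By convexity this set contains
$x+\frac rd(\Omega-x)$. Therefore
\[
  (r/d)^2|\Omega|\le|\{f(s)<\omega_0<f(t)\}|=|\{f(s)<\omega<f(t)\}|\le|\{s<\psi<t\}|,
\]
which is \eqref{lower}. If one of $s,t$ is fixed and the other tends to it, the sets
$\{s<\psi<t\}$ decrease to the empty set. So $f$ is continuous. Then $\omega$ and
$\omega_0$ are continuous and equally distributed, so they have the same extreme
values. Finally, if $f(t)=0$ for some $t>m$, then $\psi$ is harmonic in the nonempty
open set $\{\psi<t\}$ and equals $t$ on its boundary, which is impossible.
\end{proof}

\begin{lemma}\label{subharmonic}
For every $e\in\R^2$, the function $(\partial_e\psi)^+$ is subharmonic in $\Omega$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ let $v=(\psi(\cdot+\epsilon e)-\psi)/\epsilon$ on
$\Omega\cap(\Omega-\epsilon e)$. Since $f$ is nondecreasing, $\Delta v\ge0$ in the open
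set $\{v>0\}$. So $v^+$ is subharmonic. As $\epsilon\to0$, it converges locally
uniformly to $(\partial_e\psi)^+$.
\end{proof}

\section{The H\"older estimate}\label{sec_holder}

In this section we prove an upper bound to go with \eqref{lower}.

\begin{proposition}\label{holder}
For every $\theta>0$ there is $C$ such that
\begin{equation}\label{upper}
  |\{s<\psi<t\}|\le C\sqrt{t-s}\qquad
  \text{whenever }m\le s<t\le0\text{ and }f(s)\ge\theta .
\end{equation}
Consequently $\psi\in C^2(\Omega\cap\{\psi>m\})$. If $\inf\omega_0>0$, then
$\omega\in C^{\alpha/4}(\bar\Omega)$ and $\psi\in C^2(\Omega)$.
\end{proposition}

We need one integral inequality.

\begin{lemma}\label{hessian}
There is $C_0$ such that, for all $\delta>0$,
\[
  \int_\Omega\frac{\delta\,|D^2\psi|^2}{|\nabla\psi|^2+\delta^2}\,dx\le C_0 .
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $Z$. For a unit
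vector $e$, the function $w=(\partial_e\psi)^+$ is subharmonic and belongs to
$W^{1,2}(\Omega)$. Testing $\Delta w\ge0$ against $\chi\arctan(w/\delta)\ge0$ gives
\[
  \int_\Omega\chi\,\frac{\delta\,|\nabla w|^2}{w^2+\delta^2}\,dx
  \le\frac\pi2\int_\Omega|\nabla\chi|\,|D^2\psi|\,dx .
\]
Use $w\le|\nabla\psi|$ and sum over $e=\pm e_1,\pm e_2$. This bounds the integral in the
lemma with the extra weight $\chi$. On the support of $1-\chi$, the quantity
$\delta/(|\nabla\psi|^2+\delta^2)\le1/(2|\nabla\psi|)$ is bounded independently of
$\delta$, so the remaining part is bounded too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{holder}]
Let $S=\{s<\psi<t\}$ and $\delta=\sqrt{t-s}$, and define
\[
  Q=|\nabla\psi|^2+\delta^2,\qquad X=\frac{\nabla\psi}{Q},\qquad
  \varphi=\min\{(\psi-s)^+,\delta^2\}.
\]
Then $|X|\le1/(2\delta)$ and $|\dv X|\le4|D^2\psi|/Q$. The function $\varphi$ takes
values in $[0,\delta^2]$, vanishes outside $\{\psi>s\}$, and satisfies
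$\nabla\varphi=\mathbf 1_S\nabla\psi$ almost everywhere. Integrating by parts, we get
\[
  |S|=\int_\Omega\nabla\varphi\cdot X\,dx+\int_S\frac{\delta^2}{Q}\,dx
  \le\frac\delta2\operatorname{length}(\partial\Omega)
  +\delta^2\int_{\{\psi>s\}}\frac{4|D^2\psi|+1}{Q}\,dx .
\]
On $\{\psi>s\}$ we have $2|D^2\psi|\ge\Delta\psi\ge\theta$, and so
$4|D^2\psi|+1\le(8\theta^{-1}+4\theta^{-2})|D^2\psi|^2$. Lemma \ref{hessian} now gives
$|S|\le C\delta$, which is \eqref{upper}.

By \eqref{lower} and \eqref{upper}, $f\in C^{\alpha/4}([s,0])$ whenever $f(s)>0$. This
applies to every $s>m$, and also to $s=m$ if $\inf\omega_0>0$. Since $\psi$ is
Lipschitz, the remaining assertions follow from $\Delta\psi=\omega=f(\psi)$ and interior
Schauder estimates.
\end{proof}

\section{Topology of the level sets}\label{sec_level}

In this section we show that $\psi$ has no critical points other than its minima.
We do not assume $\inf\omega_0>0$.

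\begin{proposition}\label{level}
We have $Z=\{\psi=m\}$, and this set is connected. For every $t\in(m,0)$, the set
$\{\psi<t\}$ is the interior of a Jordan curve.
\end{proposition}

For $e\ne0$ define
\[
  H_e:=\{x\in\bar\Omega:\partial_e\psi(x)>0\}.
\]
These sets are relatively open in $\bar\Omega$, and their union is
$\bar\Omega\setminus Z$. A compact subset of $H_e$ is contained in $H_{e'}$ for all $e'$
close to $e$.

\begin{lemma}\label{nodal}
For every $e\ne0$ the following hold.
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item $H_e$ is path connected, and $H_e\cap\partial\Omega$ is a nonempty arc.
\item A loop in $\{\partial_e\psi\ge0\}$ has winding number zero about each point of
$H_{-e}$.
\item A loop in $H_e$ has winding number zero about each point of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{hopf}, $H_e\cap\partial\Omega=\{n\cdot e>0\}$, and this is a nonempty arc
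because $\Omega$ is convex. Suppose a component $W$ of $H_e$ misses it. Then $W$ is an
open subset of $\Omega$, and $\partial_e\psi=0$ on $\partial W$. This contradicts Lemma
\ref{subharmonic} and the maximum principle. So $H_e$ is connected. Being relatively
open in $\bar\Omega$, it is path connected.

(b) The set $H_{-e}$ is connected, avoids the loop, and contains a point of
$\partial\Omega$. Hence it lies in the unbounded component of the complement of the loop.

(c) Suppose a loop $\ell\subset H_e$ has nonzero winding number about $a\in Z$. Let
$W\subset\Omega$ be the component of $\R^2\setminus\ell$ that contains $a$. For all $e'$
close to $e$ we have $\ell\subset H_{e'}$, so (b) gives $\partial_{e'}\psi\ge0$ in $W$.

If $\psi(a)>m$, then $\psi$ is $C^2$ near $a$, and each of these functions
$\partial_{e'}\psi$ has a local minimum at $a$. Thus $D^2\psi(a)=0$, contrary to
$\Delta\psi(a)=f(\psi(a))>0$.

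If $\psi(a)=m$, follow the ray from $a$ in the direction $-e$ until it first meets
$\ell$, at a point $y$. Since $\psi$ does not increase along the way, $\psi(y)=m$. Then
$\nabla\psi(y)=0$, contrary to $y\in H_e$.
\end{proof}

\begin{lemma}\label{winding}
A loop in $\bar\Omega\setminus Z$ has the same winding number about all points of $Z$.
\end{lemma}

\begin{proof}
Let $a,b\in Z$. Identify $\R^2$ with $\mathbb C$, and set $g(x)=(x-a)/(x-b)$. On a locally
path connected set that avoids $a$ and $b$, the function $g$ has a continuous logarithm
if and only if every loop in the set winds equally often about $a$ and $b$. So $g$ has a
continuous logarithm $L$ on $\partial\Omega$. By Lemma \ref{nodal}(c) it also has one,
$L_e$, on each $H_e$. By Lemma \ref{nodal}(a) we may normalize $L_e$ so that $L_e=L$ on
$H_e\cap\partial\Omega$.

Fix $x\in\bar\Omega\setminus Z$. The vectors $e$ with $x\in H_e$ form the open half-plane
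$\{e\cdot\nabla\psi(x)>0\}$. For such an $e$, take a path in $H_e$ from $\partial\Omega$ to
$x$. If $e'$ is close to $e$, the path also lies in $H_{e'}$. The logarithms $L_e$ and
$L_{e'}$ agree at its initial point, and hence at $x$. So $e\mapsto L_e(x)$ is locally
constant on the half-plane, and therefore constant. The functions $L_e$ thus fit
together to a continuous logarithm of $g$ on $\bar\Omega\setminus Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{level}]
The function $\psi$ is $C^2$ on the open planar set $\{m<\psi<0\}$. By Sard's theorem,
almost every $t\in(m,0)$ is a regular value. Fix such a $t$, and let $D$ be a component of
$\{\psi<t\}$. Its boundary consists of finitely many disjoint Jordan curves in
$\{\psi=t\}$, one of which, $\gamma$, encloses $D$. The strong maximum principle gives
$\psi<t$ inside $\gamma$, so $D$ is the whole interior of $\gamma$.

The minimum of $\psi$ over $\bar D$ is attained at a point of $D\cap Z$. Since $\gamma$
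avoids $Z$ and encloses this point, Lemma \ref{winding} gives $Z\subset D$. As $D$ was an
arbitrary component, it follows that $\{\psi<t\}=D\supset Z$.

Letting $t\downarrow m$ through regular values, we obtain $Z=\{\psi=m\}$. Hence every
$t\in(m,0)$ is regular, and the argument above applies to it. Finally, $Z$ is the
decreasing intersection of the compact connected sets $\overline{\{\psi<t\}}$, so it is
connected.
\end{proof}

\section{The critical set and higher regularity}\label{sec_critical}

In this section we finish parts (1) and (4) of Theorem \ref{main}. Part (1) follows from
Propositions \ref{holder} and \ref{level} together with the next statement.

\begin{proposition}\label{segment}
If $\inf\omega_0>0$, then $Z$ is a point or a line segment.
\end{proposition}

\begin{proof}
Here $\psi\in C^2(\Omega)$ and $\Delta\psi>0$. Assume that $Z$ has more than one point, and
let $x\in Z$. After a rotation, $\partial_{11}\psi>0$ in a small open rectangle around $x$
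which does not contain all of $Z$. By the implicit function theorem, we may choose the
rectangle so that the zero set of $\partial_1\psi$ in it is a $C^1$ graph
$\Gamma=\{x_1=h(x_2)\}$.

No point of $Z$ lies on $\Gamma$ between two points of $\Gamma\setminus Z$. Otherwise the
part of $Z$ between them would be a nonempty proper subset of $Z$, both open and closed.
So near $x$ the set $Z$ is a nondegenerate subarc of $\Gamma$. It suffices to show that
this subarc is straight, since a compact connected set which is locally a segment is a
segment.

If it is not straight, it contains points $y,z$ with $h'(y_2)<\kappa<h'(z_2)$ for some
$\kappa\in\R$. Put $e=(\kappa,1)$. Differentiating $\partial_1\psi(h(x_2),x_2)=0$, we find
\[
  \partial_1\partial_e\psi=(\kappa-h')\,\partial_{11}\psi\qquad\text{on }\Gamma .
\]
This is positive at $y$ and negative at $z$, while $\partial_e\psi$ vanishes on $Z$. So
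there is $\epsilon>0$ such that, for $0<\delta\le\epsilon$,
\[
  y+\delta e_1,\ z-\delta e_1\in H_e,\qquad y-\delta e_1,\ z+\delta e_1\in H_{-e}.
\]
Join $y+\epsilon e_1$ to $z-\epsilon e_1$ by a path $\gamma$ in $H_e$. Continue horizontally
to $z$, along $\Gamma$ to $y$, and horizontally to $y+\epsilon e_1$. This gives a loop
$\ell$ in $\{\partial_e\psi\ge0\}$.

Now take $0<\delta<\dist(\gamma,Z)$. Starting at $y-\delta e_1$, follow $\Gamma-\delta e_1$
to the height $(y_2+z_2)/2$, move horizontally to $\Gamma+\delta e_1$, and follow that curve
to $z+\delta e_1$. This path misses $\gamma$ and the two horizontal pieces of $\ell$, and it
crosses the remaining arc of $\ell$ once, transversally. The winding numbers of $\ell$
about its endpoints therefore differ by one. Both endpoints lie in $H_{-e}$, which
contradicts Lemma \ref{nodal}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
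We use the following fact. Let $v\in C(\bar\Omega)$ and $j\ge1$. Suppose that
$\{s_1\le v\le s_2\}$ is a compact subset of $\Omega$ near which $v$ is $C^j$ and has no
critical point. Then $s\mapsto|\{v<s\}|$ is $C^j$ on $(s_1,s_2)$, and its derivative is
$\int_{\{v=s\}}|\nabla v|^{-1}$. To see this, take a smooth partition of unity and write
the level curves locally as graphs $x_1=h(s,x_2)$ or $x_2=h(s,x_1)$ with $h\in C^j$.

Since $\omega_0$ has only one critical point, its boundary value is one of its two extreme
values, and the other is attained at that point. So $\lambda(s):=|\{\omega_0<s\}|$ is $C^k$
with $\lambda'>0$ on $(\min\omega_0,\max\omega_0)$. Also, every level set of $\omega_0$, and
hence of $\omega$, has area zero. The inclusions
\[
  \{\omega<f(t)\}\subset\{\psi<t\}\subset\{\omega\le f(t)\}
\]
then give $\lambda(f(t))=\mu(t):=|\{\psi<t\}|$. For $m<t<0$ we have $0<\mu(t)<|\Omega|$, and so
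\[
  f=\lambda^{-1}\circ\mu\qquad\text{on }(m,0).
\]
Suppose that $\psi\in C^j(\Omega\setminus Z)$ for an integer $1\le j\le k$, as is the case
for $j=1$. By Proposition \ref{level} and the fact above, $\mu$ is $C^j$ on $(m,0)$. Hence
$f$ is $C^j$ on $(m,0)$, and $\omega\in C^j(\Omega\setminus Z)$. Schauder theory gives
$\psi\in C^{j+1}(\Omega\setminus Z)$, and we conclude by induction.
\end{proof}

\section{The uniform closure of the orbit}\label{sec_closure}

In this section we prove parts (2) and (3). The $L^\infty$-closure of $\orb$ lies between
$\orb$ and its $L^2$-closure. Since $E$ is continuous on $L^2$, its infimum over each of
these three sets is $E(\omega)$. By the uniqueness in Theorem \ref{burton}, the only
possible minimizer in the $L^\infty$-closure is $\omega$. Both parts therefore reduce to
the following statement.

\begin{proposition}\label{closure}
The function $\omega$ lies in the $L^\infty$-closure of $\orb$ if and only if \eqref{T} holds.
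\end{proposition}

The diffeomorphisms we need are supplied by a standard lemma.

\begin{lemma}\label{moser}
Let $A_1,\dots,A_N$ and $A_1',\dots,A_N'$ be smooth discs in $\Omega$ with $|A_j|=|A_j'|$.
Suppose that in both families each disc lies in the interior of the next. Then some
$\eta\in\Dvol$, equal to the identity near $\partial\Omega$, satisfies $\eta(A_j)=A_j'$ for
all $j$.
\end{lemma}

\begin{proof}
The disc theorem \cite[Chapter 8, Theorem 3.1]{Hi} implies that any smooth disc in a
connected open planar set is carried to any other by a compactly supported diffeomorphism
of that set. Apply it first in $\Omega$, then in $\inte A_N'$, and so on inwards. We obtain
a compactly supported diffeomorphism $\phi$ of $\Omega$ with $\phi(A_j)=A_j'$ for all $j$.

Let $\sigma_0=dx_1\wedge dx_2$, $\sigma_1=\phi^*\sigma_0$ and
$\sigma_\tau=(1-\tau)\sigma_0+\tau\sigma_1$. The form $\sigma_1-\sigma_0$ has compact support
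and integral zero, so it equals $d\beta$ for a compactly supported $1$-form $\beta$. By
Stokes' theorem, $\int_{\partial A_j}\beta=|A_j'|-|A_j|=0$. After subtracting the differential
of a function supported near the curves $\partial A_j$, we may therefore assume that $\beta$
vanishes on their tangent vectors. The vector fields $Y_\tau$ defined by
$\sigma_\tau(Y_\tau,\cdot)=-\beta$ are then compactly supported and tangent to each
$\partial A_j$. Their flow $\rho_\tau$ preserves each $A_j$, and
\[
  \frac{d}{d\tau}\rho_\tau^*\sigma_\tau=\rho_\tau^*(-d\beta+\sigma_1-\sigma_0)=0 .
\]
So $\eta=\phi\circ\rho_1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closure}]
We may assume that $\omega_0$ is not constant. For $s\in(\min\omega_0,\max\omega_0)$ let
$U_s=\{\omega_0<s\}$ and $V_s=\{\omega<s\}$, viewed as subsets of $\Omega$. They have the same
area. By Lemma \ref{profile}, $\omega=\max\omega_0$ on $\partial\Omega$, and
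$V_s=\{\psi<t\}$ with $t=\min f^{-1}(s)\in(m,0)$. So $V_s$ is simply connected by
Proposition \ref{level}.

Suppose first that for each $\epsilon>0$ there is $\eta\in\Dvol$ with
$|\omega_0-\omega\circ\eta|<\epsilon$ in $\Omega$. Since $\eta(x)$ approaches $\partial\Omega$
when $x$ does, $\omega_0\ge\max\omega_0-\epsilon$ on $\partial\Omega$. Hence $\omega_0$ is
constant there. Given a nonempty compact set $K\subset U_s$, choose $\epsilon$ with
$\omega_0\le s-2\epsilon$ on $K$. Then
\[
  K\subset\eta^{-1}(V_{s-\epsilon})\subset U_s ,
\]
and the middle set is simply connected. Taking for $K$ a pair of points, and then a loop,
we see that $U_s$ is simply connected. This proves \eqref{T}.

Conversely, assume \eqref{T}. The boundary value of $\omega_0$ must be $\max\omega_0$.
Otherwise, for $s$ between these two numbers, $U_s$ would contain a loop near
$\partial\Omega$ surrounding a maximum point of $\omega_0$, and would not be simply connected.
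Divide the range of $\omega_0$ into intervals of equal length $\epsilon$ by points
\[
  \min\omega_0=s_0<s_1<\dots<s_{N+1}=\max\omega_0 .
\]
For $1\le j\le N$, take Riemann maps from the unit disc onto $U_{s_j}$ and onto $V_{s_j}$.
As $r\uparrow1$, the images of $\{|x|\le r\}$ are smooth discs which exhaust these domains,
and their areas increase continuously to the common value $|U_{s_j}|=|V_{s_j}|$. The sets
$\{\omega_0\le s_{j-1}\}$ and $\{\omega\le s_{j-1}\}$ are compact subsets of $U_{s_j}$ and
$V_{s_j}$ respectively. So there are smooth discs $A_j,A_j'$ of equal area with
\[
  \{\omega_0\le s_{j-1}\}\subset\inte A_j\subset A_j\subset U_{s_j},\qquad
  \{\omega\le s_{j-1}\}\subset\inte A_j'\subset A_j'\subset V_{s_j}.
\]
Both families are nested, so Lemma \ref{moser} gives $\eta\in\Dvol$ with $\eta(A_j)=A_j'$.
Put $A_0=\varnothing$, $A_{N+1}=\Omega$ and $s_{-1}=s_0$. On $A_j\setminus A_{j-1}$, for
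$1\le j\le N+1$, both $\omega_0$ and $\omega\circ\eta$ take values in $[s_{j-2},s_j]$. Hence
$\|\omega_0\circ\eta^{-1}-\omega\|_{L^\infty}\le2\epsilon$, and $\epsilon\to0$ as $N\to\infty$.
\end{proof}

\appendix
\section{An example}\label{app}

In this section we show that part (4) of Theorem \ref{main} gains no derivative over the
data. In particular, a smooth minimizer cannot be expected unless $\omega_0$ is smooth.

\begin{proposition}
Let $\Omega$ be the unit disc, let $k\ge1$ be an integer, and set
\[
  \omega_0(x)=1+|x|^2+\big((|x|^2-\tfrac12)^+\big)^{k+1}.
\]
Then $\omega_0\in C^k(\bar\Omega)$ is positive, is constant on $\partial\Omega$, and has a
single critical point, but $\omega\notin C^{k+1}(\Omega\setminus Z)$.
\end{proposition}

\begin{proof}
The properties of $\omega_0$ are clear. The minimization problem is invariant under
rotations, so its unique solution $\omega$ is radial. Since $\omega>0$, the function $\psi$
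is radial and increasing, with $Z=\{0\}$. Then $\omega=f(\psi)$ is a nondecreasing radial
function with the same distribution as $\omega_0$. Hence $\omega=\omega_0$, which is not
$C^{k+1}$ across the circle $|x|^2=\frac12$.
\end{proof}

\end{document}
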